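\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\od}{\overline{\xi}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Xind}{Xind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\minrk}{minrk}

\begin{document}

\title{Topological bounds for graph representations \\ via matroid truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Meunier ({\em SIAM Journal on Discrete Mathematics}, 2021) proved that every independent representation of a graph over a matroid yields a balanced complete bipartite subgraph with independent sides, whose size is given by the cross-index of the Hom complex. Their proof goes through a Fan lemma and an alternating chain of bipartite subgraphs. We give a simpler proof that needs neither: once the matroid is truncated, the theorem follows from the definition of the cross-index.
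\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph and $\F$ a field. Equip $\F^s$ with the standard bilinear form (over $\C$, the Hermitian form may be used instead). The {\em orthogonality dimension} $\od_{\F}(G)$ is the least $s$ for which there are vectors $(x_v)_{v\in V}$ in $\F^s$, none orthogonal to itself, such that adjacent vertices get orthogonal vectors. The {\em minrank} $\minrk_{\F}(\overline G)$ of the complement of $G$ is the least rank of a $V\times V$ matrix over $\F$ that has no zero on its diagonal and whose $(u,v)$ entry vanishes whenever $uv\in E$.

Both parameters are at most the chromatic number $\chi(G)$, for which topology has provided lower bounds since Lov\'asz's solution of the Kneser conjecture~\cite{Lov}. Haviv~\cite{Hav} showed that topology also bounds these two parameters from below over the reals. Alishahi and Meunier~\cite{AM} strengthened his results and extended them to all fields, by means of a theorem about matroids.

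An {\em independent representation} of $G$ over a matroid $M$ is a family $(x_v)_{v\in V}$ of elements of $M$ in which each $x_v$ lies outside the span of $\{x_u\colon uv\in E\}$. No $x_v$ can thus be a loop. The theorem involves the cross-index $\Xind(\Hom(K_2,G))$ of Simonyi, Tardif, and Zsb\'an~\cite{STZ}, which is recalled in Section~\ref{subsec:cross}.

\begin{theorem}[{Alishahi and Meunier~\cite[Theorem 1]{AM}}]\label{thm:main}
Suppose that $G$ has an edge, and put $t=\Xind(\Hom(K_2,G))+2$. Given any independent representation of $G$ over a matroid $M$, the graph $G$ contains a copy of $K_{\lfloor t/2\rfloor,\lceil t/2\rceil}$ in which the vertices of each side receive distinct elements forming an independent set. Consequently, $\rk M\geq\frac12\Xind(\Hom(K_2,G))+2$.
\end{theorem}

This statement is a relative of the zig-zag theorem~\cite{ST,STZ}, and it has since been applied by Attias and Haviv~\cite{AH} to the local orthogonality dimension. The only earlier proof we know is that of~\cite{AM}. It labels each complete bipartite subgraph with the signed sum of the ranks of its sides, obtains a long chain with alternating signs from a Fan lemma of Alishahi, Hajiabolhassan, and Meunier~\cite[Lemma 4]{AHM}, and deduces from the alternation that both sides have large rank.

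We keep the labeling of Alishahi and Meunier and remove the other two steps. The new observation is that the ranks should be computed in the truncation of $M$ to rank $\lceil t/2\rceil$. Two integers that are at most $\lceil t/2\rceil$ and sum to at least $t$ are automatically balanced, and a sum of at least $t$ is what the definition of the cross-index provides. Apart from this definition, the proof uses only basic properties of rank and span.

For completeness, we recall how the bounds over fields follow.

\begin{corollary}[{\cite[Corollaries 2 and 3]{AM}}]\label{cor:fields}
With $G$ and $t$ as in Theorem~\ref{thm:main}, we have $\od_{\F}(G)\geq t$ and $\minrk_{\F}(\overline G)\geq t/2+1$ over any field $\F$.
\end{corollary}

\begin{proof}
Vectors $(x_v)_{v\in V}$ as in the definition of $\od_{\F}(G)$ form an independent representation over $\F^s$, because the linear form $\langle\cdot,x_v\rangle$ vanishes on the vectors of the neighbors of $v$ and not on $x_v$. The two sides given by Theorem~\ref{thm:main} span mutually orthogonal subspaces whose dimensions add up to $t$. As the form is nondegenerate, $t\leq s$.

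The rows of a matrix as in the definition of $\minrk_{\F}(\overline G)$ form an independent representation over its row space, because column $v$ vanishes in the rows of the neighbors of $v$ and not in row $v$. By Theorem~\ref{thm:main}, this space has dimension at least $t/2+1$.
\end{proof}

\section{Tools}

\subsection{The cross-index of the Hom complex}\label{subsec:cross}

The poset $\Hom(K_2,G)$ consists of the pairs $(X,Y)$ of nonempty disjoint subsets of $V$ such that every vertex of $X$ is adjacent to every vertex of $Y$. It is ordered by componentwise inclusion. When $G$ has an edge, the {\em cross-index} $\Xind(\Hom(K_2,G))$ is the least $n\geq 0$ for which there is a map
$$\phi\colon\Hom(K_2,G)\longrightarrow\{\pm1,\ldots,\pm(n+1)\}$$
with the following two properties:
\begin{enumerate}
\item[(a)] $\phi(Y,X)=-\phi(X,Y)$;
\item[(b)] if $(X,Y)\subseteq(X',Y')$, then $|\phi(X,Y)|<|\phi(X',Y')|$ or $\phi(X,Y)=\phi(X',Y')$.
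\end{enumerate}
These are the order-preserving $Z_2$-maps to the poset $Q_n$ in the terminology of~\cite{AM}.

\subsection{Truncation of a matroid}\label{subsec:trunc}

We refer to Oxley~\cite{Ox} for matroids. The {\em span} of a finite set $A$ of elements is the set of all $e$ with $\rk(A\cup\{e\})=\rk A$. If $A\subseteq B$ have the same rank, then they have the same span, since they have a common basis.

For a positive integer $k$, the {\em truncation} $M_k$ is the matroid on the elements of $M$ whose independent sets are those of $M$ of size at most $k$. Its rank function is $\min(k,\rk)$. A set $A$ of rank less than $k$ has the same span in $M_k$ as in $M$, since the two rank functions agree on $A$ and on every $A\cup\{e\}$.

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil t/2\rceil$. For $U\subseteq V$, write $r(U)$ and $S(U)$ for the rank and the span of $\{x_u\colon u\in U\}$ in $M_k$. We claim that $r(X)+r(Y)\geq t$ for some $(X,Y)\in\Hom(K_2,G)$.

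Suppose not. Then every pair $(X,Y)$ has a side of rank less than $k$. The span of that side is the same as in $M$, so it contains no element assigned to the other side. Hence $S(X)\neq S(Y)$. Fix any total order $\prec$ on the sets $S(U)$, and put
$$\phi(X,Y)=\begin{cases}+\big(r(X)+r(Y)-1\big)&\text{if $S(X)\prec S(Y)$,}\\ -\big(r(X)+r(Y)-1\big)&\text{if $S(Y)\prec S(X)$.}\end{cases}$$
Property (a) is clear. Property (b) holds because enlarging a pair either increases one of the two ranks or leaves both spans unchanged. Finally, $1\leq|\phi|\leq t-2$, since no $x_v$ is a loop and $r(X)+r(Y)\leq t-1$. Thus $\Xind(\Hom(K_2,G))\leq t-3$, a contradiction.

Take a pair as in the claim. Its larger rank is at least $\lceil t/2\rceil$ and, as no rank exceeds $k$, its smaller rank is at least $t-k=\lfloor t/2\rfloor$. Choosing independent sets of these sizes on the two sides, and one vertex for each chosen element, gives the required subgraph. Since $t\geq 2$, its smaller side contains a vertex $v$, and $x_v$ lies outside the span in $M$ of the larger side. Therefore $\rk M\geq k+1\geq\frac12\Xind(\Hom(K_2,G))+2$.
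\end{proof}

\section{Further comments}

\subsection{Comparison with the original proof}

In~\cite{AM}, the balance between the two sides comes from the signs. The order on the spans is chosen to refine the order by rank, so that at each change of sign along a chain, the side that was behind must gain rank. The Fan lemma, whose proof builds a second labeling from longest alternating chains, supplies $t-2$ changes of sign, and these are then shared between the two sides.

In Section~\ref{sec:proof}, the balance comes from the bound $r\leq k$. The order is arbitrary, and the signs serve only to distinguish $(X,Y)$ from $(Y,X)$. No chain is constructed, so the proof does not recover the alternating chain of~\cite{AM}, which is not part of the statement of the theorem.

\subsection{The bounds without truncation}

If $r$ and $S$ are computed in $M$ itself, then $S(X)\neq S(Y)$ holds for every pair, and the same labeling gives a pair with $r(X)+r(Y)\geq t$. This pair need not be balanced, but it is enough for all the numerical bounds. Indeed, each of the two ranks is at most $\rk M-1$, and for mutually orthogonal subspaces of $\F^s$ their sum is at most $s$.

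\subsection{Related arguments}

Labels made of the total size of a pair, with a sign read from a total order, already appear in Matou\v{s}ek's combinatorial proof of the Kneser conjecture~\cite{Mat}. Our use of $\phi$ is a discrete form of the standard principle that the index of a free $Z_2$-complex is at most its dimension. Csorba, Lange, Schurr, and Wassmer~\cite{CLSW} used this principle to find complete bipartite subgraphs, with no independence requirement. Simonyi, Tardos, and Vre\'cica~\cite[Remark 2]{STV} noted that a dimension argument can replace Fan's theorem in a bound on covers of spheres that is tied to the local chromatic number.

\end{document}
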